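\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Fp}{{\bf F}_p}
\newcommand{\Gm}{{\bf G}_m}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\Kr}{{\rm K}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SK}{{\rm SK}}
\newcommand{\Det}{{\rm Det}}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\dec}{{\rm dec}}
\newcommand{\Vb}{\overline{V}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\PP}{{\mathfrak P}}
\newcommand{\rr}{{\mathfrak r}}
\newcommand{\MM}{{\mathfrak M}}

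\begin{document}

\title[$\Kr_1$ of a group ring]{$\Kr_1$ of a group ring.\\ Representability and descent for the determinantal image.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} {\sl We prove the fixed point theorem for the determinantal image of $\Kr_1(S[G])$ for every finite group $G$, every $p$-adically complete or $p$-henselian ring $S$, and every group of automorphisms of $S$. Wild ramification is allowed and no lift of Frobenius is needed; this settles a conjecture of Izychev and Venjakob. The proof shows that the determinantal image is the group of points of a smooth group scheme over $\Z$. We also show that the theorem holds for all algebras over the integers of a number field $F$, complete or not, exactly when the Schur indices of $G$ over $F$ are all $1$.}

\bigskip
\centerline{\sc Contents}
\medskip

\noindent \S 1. Introduction\\
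\S 2. Generalities\\
\S 3. The logarithm and determinants for $p$-groups\\
\S 4. Character action and reduction to $p$-groups\\
\S 5. Descent and fixed points for henselian rings\\
\S 6. Determinants over arbitrary rings

\section{Introduction}

Let $G$ be a finite group and let $S$ be a commutative ring on which a group $\Delta$ acts. The subject of this article is whether a $\Delta$-invariant determinant over $S[G]$ must be a determinant over $S^\Delta[G]$. For the integers of a tame extension of $\Q_p$ this is Taylor's fixed point theorem, a main ingredient in his proof of the Fr\"ohlich conjecture (see [T] and [F]). The same question arises for torsors over arithmetic schemes [CPT1] and in non-commutative Iwasawa theory [IV].

All coefficient rings below are commutative. If $S$ is torsion free, the reduced norm gives a homomorphism to the units of the centre
\begin{equation}\label{eqDet}
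\Det:\Kr_1(S[G])\rightarrow Z\big((S\otimes\Q)[G]\big)^\times ,
\end{equation}
which commutes with the automorphisms of $S$. For an integral domain this is the map studied in [CPT1].

Chinburg, Pappas and Taylor proved the fixed point theorem when $S$ and $S^\Delta$ are $p$-adically complete Noetherian normal domains, each with a lift of Frobenius modulo $p$, and $S$ is finite and free over $S^\Delta$ with surjective trace (Theorem 1.5 in [CPT1]; see also the survey [CPT2]). Izychev and Venjakob extended the method to infinite groups $\Delta$. They conjectured the result for the integers of all Galois extensions of $\Q_p$ of finite ramification index, and for their completions (Conjecture 2.3 in [IV]), and proved it under further assumptions. Snaith [Sn] analysed the difficulties caused by ramification, and treated the $2$-groups which become abelian modulo a central commutator of order $2$. These arguments all use the integral group logarithm, which is built from a lift of Frobenius. To our knowledge the wildly ramified case has otherwise remained open.

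We call $S$ {\it $p$-henselian} if $(S,pS)$ is a henselian pair. Examples are the $p$-adically complete rings and the henselian local rings of residue characteristic $p$. Our first result requires nothing more than this.

\begin{thm}\label{thmA}
Let $G$ be a finite group, let $S$ be a torsion free $p$-henselian ring, and let $\Delta$ be any group of automorphisms of $S$. Then $\Det(\Kr_1(S[G]))=\Det(S[G]^\times)$, and
\[
\Det(S[G]^\times)^\Delta=\Det(S^\Delta[G]^\times).
\]
\end{thm}

This contains Theorems 1.2 and 1.5 of [CPT1]. It also gives the conjecture of [IV], without the bound on the ramification index. For a profinite group $G$ we let $S[[G]]$ be the inverse limit of the group rings of the finite quotients of $G$, and we define $\Det$ as the limit of the maps (\ref{eqDet}).

\begin{cor}\label{corIV}
Let $K$ be a finite extension of $\Q_p$, let $L_0/K$ be any Galois extension, with group $\Delta$, and let $L$ be $L_0$ or its completion. For every finite or profinite group $G$,
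\[
\Det(\O_L[[G]]^\times)^\Delta=\Det(\O_K[[G]]^\times).
\]
\end{cor}

Theorem \ref{thmA} comes from a description of the determinantal image itself. Let $U_G$ be the group scheme over $\Z$ with $U_G(S)=S[G]^\times$, and let $T_G$ be the $\Q$-torus of units of the centre of $\Q[G]$.

\begin{thm}\label{thmB}
There is a smooth commutative affine group scheme $D_G$ over $\Z$, with generic fibre $T_G$, which has the following properties.

(a) The reduced norm extends to a smooth surjective homomorphism $\Det:U_G\rightarrow D_G$ whose kernel has geometrically connected fibres. This extends in turn to natural homomorphisms $\Det:\Kr_1(S[G])\rightarrow D_G(S)$ for all rings $S$.

(b) If $S$ is $p$-henselian for some prime $p$, then $\Det(S[G]^\times)=D_G(S)$.
\end{thm}

Thus $\Det$ makes sense for rings with torsion, and our proof of Theorem \ref{thmA} applies to these too. The henselian condition cannot simply be dropped, even when $S^\Delta=\Z_{(p)}$ (Remark \ref{remQ8}). Our last result shows that the Schur indices are the only reason for this.

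\begin{thm}\label{thmC}
For a finite group $G$ and a number field $F$ the following are equivalent:

(a) $F[G]$ is a product of matrix algebras over fields;

(b) $\Det:\Kr_1(S[G])\rightarrow D_G(S)$ is onto for every $\O_F$-algebra $S$;

(c) for every torsion free $\O_F$-algebra $S$ and every group $\Delta$ of $\O_F$-algebra automorphisms of $S$,
\[
\Det(\Kr_1(S[G]))^\Delta=\Det(\Kr_1(S^\Delta[G])).
\]
\end{thm}

Condition (a) holds for every $G$ once $F$ contains the $|G|$-th roots of unity. It holds with $F=\Q$ for symmetric groups, dihedral groups and $p$-groups of odd order. For these groups the fixed point theorem is therefore true over all torsion free rings.

Here is an application to the torsors considered in the introduction of [CPT1]. Suppose that $G$ is perfect and that $S/R$ is a $G$-torsor with a normal basis generator $e$. The resolvend $r(e)=\sum_g g(e)g^{-1}$ is a unit of $S[G]$, and $h\in G$ transforms it into $r(e)h$. Hence $\Det(r(e))\in D_G(S)^G=D_G(R)$. If $R$ is $p$-henselian, or is a local $\O_F$-algebra with $F$ as in (a), it follows that $\Det(r(e))=\Det(\lambda)$ for some $\lambda\in R[G]^\times$. The generator $\lambda^{-1}e$ then has a resolvend of determinant $1$, which is what the construction of special structures in [CPT1] requires.

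The paper is arranged as follows. In Section 2 we define $D_G$ as a quotient of $U_G$. The main task is to show that the quotient map is smooth with connected kernel; this is done for $p$-groups in Section 3 and in general in Section 4. The induction on a central commutator is taken from Taylor's work (compare Lemma 3.10 in [CPT1]), as is the use of Brauer induction. The new step is to apply the ordinary logarithm over all ramified extensions at once, and to recover the Lie algebra of $D_G$ from Cauchy's estimate. The approach was suggested by the vanishing of $\SK_1$ over large residue fields ([O], [IV]), and by the computation in [GJJ] of the dimension of the derived group of the unit group of a modular $p$-group algebra. Neither result is used in the proofs. Section 5 completes the proofs of Theorems \ref{thmA} and \ref{thmB}, and Section 6 proves Theorem \ref{thmC}.

\section{Generalities}

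\subsection{The group scheme $D_G$}

We omit the index $G$ when it is clear, and indicate base change by a subscript. The scheme $U$ is affine, and is open in an affine space; so it is smooth with geometrically connected fibres. The character group of $T$ is the group $R_G$ of virtual $\overline\Q$-valued characters of $G$, and we write $d(\alpha)$ for the value of $\alpha\in R_G$ on a point $d$. Over $\overline\Q$ the reduced norm $U_\Q\rightarrow T$ is the product of the determinants $\GL_{\chi(1)}\rightarrow\Gm$ for $\chi\in\Irr(G)$.

Let $H=H_G$ be the schematic closure in $U$ of the kernel of the reduced norm. It is a flat closed normal subgroup scheme. We use two theorems on group schemes of finite type over a Dedekind ring (Th\'eor\`eme 4.C and Proposition 2.3.1 in [A]). First, the fppf quotient by a flat closed subgroup is a scheme. Second, a flat separated group scheme with affine generic fibre is affine. We put
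\[
D=D_G=U/H
\]
and write $\Det:U\rightarrow D$ for the quotient map. This is an $H$-torsor, hence is faithfully flat. It follows that $D$ is smooth, because $U$ is. Also $D$ is separated, because $H$ is closed. Its generic fibre is $T$, so $D$ is affine and commutative. For torsion free $S$ the map $D(S)\rightarrow T(S\otimes\Q)$ is injective, and so our two uses of the symbol $\Det$ agree.

\begin{lemma}\label{lemUniv}
Let $V$ be an integral domain of characteristic zero. Every homomorphism from $U_V$ to a commutative affine $V$-group scheme factors uniquely through $D_V$.
\end{lemma}

Proof. The geometric generic fibre of $H_V$ is a product of special linear groups, so the homomorphism is trivial on it. By flatness it is trivial on $H_V$. \ $\square$
\medskip

In particular a homomorphism of finite groups induces a homomorphism of the associated schemes $D$. Likewise, a character $\chi$ afforded by a $V[G]$-module which is finite and projective over $V$ extends to a homomorphism $D_V\rightarrow\Gm$.

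\subsection{Matrices}

If $S$ is local, then $S[G]$ is semilocal, and so $S[G]^\times$ maps onto $\Kr_1(S[G])$ (Theorem 40.31 in [CR]).

\begin{lemma}\label{lemK1}
The map $\Det:S[G]^\times\rightarrow D(S)$ extends to a homomorphism $\Kr_1(S[G])\rightarrow D(S)$, natural in $S$, which is the reduced norm when $S$ is torsion free.
\end{lemma}

Proof. The functor $S\mapsto\GL_m(S[G])$ is represented by a torsion free domain $A$. The reduced norm of the universal matrix is a ring homomorphism $\O(D)\rightarrow A\otimes\Q$. For each prime $\mathfrak q$ of $A$ this reduced norm equals that of a unit of $A_{\mathfrak q}[G]$. Hence the image of $\O(D)$ lies in $\bigcap A_{\mathfrak q}=A$. We obtain morphisms ${\rm Spec}(A)\rightarrow D$. They are homomorphisms, compatible as $m$ grows, since this holds on generic fibres. As $D$ is commutative, they factor through $\Kr_1$. \ $\square$
\medskip

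By localization, two natural homomorphisms from $\Kr_1(S[G])$ to the $S$-points of an affine group scheme agree as soon as they agree on units. We use this without further comment.

\subsection{The Lie algebra}

Let $C_G$ be the set of conjugacy classes of $G$, and let $\phi:S[G]\rightarrow S[C_G]$ be the natural linear map. Its kernel is spanned by the elements $gxg^{-1}-x$ with $g\in G$ and $x\in S[G]$.

Let $V$ be a discrete valuation ring with fraction field $K$ of characteristic zero. The differential of the reduced norm is $x\mapsto(\chi(x))_\chi$. We may therefore identify $\Lie(T_K)$ with $K[C_G]$, in such a way that this differential becomes $\phi$. Then $\Lie(D_V)$ is a lattice with
\[
V[C_G]\subset\Lie(D_V)\subset K[C_G].
\]
A homomorphism of smooth $V$-group schemes is smooth exactly when it is onto on Lie algebras. Thus
\begin{equation}\label{eqLie}
U_V\rightarrow D_V\text{ is smooth}\iff\Lie(D_V)=V[C_G].
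\end{equation}
In that case $H_V$ is smooth, with Lie algebra $\ker(\phi)$.

We also record two standard facts.
\smallskip

\noindent(L) If $(S,J)$ is a henselian pair and $X$ is a smooth affine $S$-scheme, then $X(S)\rightarrow X(S/J)$ is onto (Tags 07M7 and 09XI in [St]).
\smallskip

\noindent(U) Let $N$ be a smooth connected unipotent group over a perfect field. Then every $N$-torsor over an affine scheme is trivial. Indeed, $N$ is a successive extension of copies of ${\bf G}_a$ (15.5 in [B]).

\section{The logarithm and determinants for $p$-groups}

In this section and the next we fix a prime $p$ and a complete discrete valuation ring $V$ of characteristic zero, with residue field $k=\overline{\bf F}_p$, which contains the $|G|$-th roots of unity. Let $K$ be its fraction field. Let $\Vb$ be the valuation ring of an algebraic closure of $K$, with maximal ideal $\mathfrak m$; this is a henselian ring with residue field $k$. All group schemes are base changed to $V$. Each convergent series below is summed in a finite extension of $K$.

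We call $G$ {\it good} if $\Det:U_G\rightarrow D_G$ is smooth over $V$ and the special fibre $H_{G,k}$ is connected. We use the same term for subquotients of $G$.

\subsection{Points over $\Vb$}

\begin{lemma}\label{lemOnto}
For any $G$, the map $U(\Vb)\rightarrow D(\Vb)$ is onto.
\end{lemma}

Proof. A point of $D(\Vb)$ is defined over the integers $V'$ of a finite extension of $K$. Its fibre is faithfully flat and of finite type over $V'$. So the fibre has a point over a quasi-finite faithfully flat $V'$-algebra (17.16.2 in [EGA]). As $V'$ is henselian, this algebra has a non-zero finite flat factor, and such a factor maps to $\Vb$. \ $\square$

\begin{lemma}\label{lemComm}
If $G$ is good, then every element of $H(\Vb)$ is a product of commutators in $U(\Vb)$, and every element of $H(k)$ is a product of commutators in $U(k)$.
\end{lemma}

Proof. Write $G=\{g_1,\dots,g_m\}$ and $[a,b]=aba^{-1}b^{-1}$. Consider the morphism of smooth $V$-schemes
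\[
f:U^{2m}\rightarrow H,\qquad (a_1,b_1,\dots,a_m,b_m)\mapsto[a_1,b_1]\cdots[a_m,b_m].
\]
At the $k$-point $(g_1,1,\dots,g_m,1)$, its differential in the variables $b_i$ is $(x_i)\mapsto\sum_i(g_ix_ig_i^{-1}-x_i)$. This has image $\Lie(H_k)$. Thus the open set $Y$ on which $f$ is smooth meets the special fibre. The set $f(Y_k)$ is then open and dense in the connected group $H_k$. Hence each element of $H(k)$ is a product of two elements of $f(Y(k))$.

Let $h\in H(\Vb)$, and write its reduction as $f(y_1)f(y_2)$ with $y_1,y_2\in Y(k)$. Lift $y_1$ to $\tilde y_1\in U(\Vb)^{2m}$. The fibre of $f|_Y$ over $f(\tilde y_1)^{-1}h$ is smooth over $\Vb$ and has the $k$-point $y_2$. By Hensel's lemma it has a $\Vb$-point $\tilde y_2$, and $h=f(\tilde y_1)f(\tilde y_2)$. The second assertion follows, since $H(\Vb)$ maps onto $H(k)$. \ $\square$

\subsection{A central commutator}

Let $P$ be a non-abelian $p$-group. Choose $\gamma$ in the second centre of $P$ but not in the centre, and choose $\delta$ not commuting with $\gamma$. Then $[\gamma,\delta]$ is central and $[\gamma,\delta^j]=[\gamma,\delta]^j$. After replacing $\delta$ by a power we may suppose that
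\[
c=[\gamma,\delta]
\]
is central of order $p$. Put $\Pb=P/\langle c\rangle$, and let $I$ be the augmentation ideal of $\Vb[P]$. Some power of $I$ lies in $p\Vb[P]$. So $I$ is contained in the Jacobson radical, and $y^n\rightarrow0$ for $y\in I$.

\begin{lemma}\label{lemExp}
The series $\exp$ and $\log$ give inverse bijections between $(1-c)I$ and $1+(1-c)I$. For $a\in(1-c)I$ the terms $a^n/n!$ lie in $\Vb[P]$ and tend to zero. Moreover
\begin{equation}\label{eqLog}
\log\big(\Det(\exp a)(\chi)\big)=\chi(a)\quad\text{for all }\chi\in\Irr(P),
\end{equation}
and $\Det(\exp a)=1$ if and only if $\phi(a)=0$.
\end{lemma}

Proof. Expanding $(1+(c-1))^p=1$ gives $(1-c)^p\in p(1-c)\Z[c]$. Since $v_p(n!)\le\lfloor(n-1)/(p-1)\rfloor$, both $(1-c)^n/n!$ and $(1-c)^n/n$ lie in $(1-c)\Z_p[c]$ for $n\ge1$. This proves the first two assertions.

Write $a=(1-c)y$ with $y\in I$. In an irreducible representation $c$ acts as a $p$-th root of unity, and the eigenvalues of $y$ lie in $\mathfrak m$. So the eigenvalues of $a$ have absolute value less than $|p|^{1/(p-1)}$. On this disc $\exp$ is a homomorphism with inverse $\log$. Hence $\Det(\exp a)(\chi)=\exp(\chi(a))$, and the rest follows. \ $\square$

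\begin{lemma}\label{lemKey}
Suppose that $\Pb$ is good. Let $x\in\Vb[P]^\times$ have image in $H_{\Pb}(\Vb)$. Then $x=w\exp(a)$, where $w$ is a product of commutators in $\Vb[P]^\times$ and $a\in(1-c)I$.
\end{lemma}

Proof. By Lemma \ref{lemComm} the image of $x$ is a product of commutators. Units of $\Vb[\Pb]$ lift to units of $\Vb[P]$, so we may assume that $x=1+(1-c)b$ with $b\in\Vb[P]$. Let $t\in\Vb$ be the augmentation of $b$, and consider the unit $u=1+t(\delta-1)$. From $\gamma\delta\gamma^{-1}=c\delta$ we get
\[
[\gamma,u]=1-(1-c)\,t\delta u^{-1}.
\]
The element $t\delta u^{-1}$ has augmentation $t$. Therefore $[\gamma,u]x\in1+(1-c)I$, and Lemma \ref{lemExp} applies. \ $\square$

\subsection{Smoothness and connectedness}

\begin{thm}\label{thmP}
Every finite $p$-group $P$ is good.
\end{thm}

Proof. We use induction on $|P|$. If $P$ is abelian, then $H_P$ is trivial and there is nothing to prove. Otherwise take $c$ as above, so that $\Pb$ is good.
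\smallskip

{\sl Step 1. Smoothness.} Let $q:D_P\rightarrow D_{\Pb}$ be the natural map. By (\ref{eqLie}) we have $\Lie(D_{\Pb})=V[C_{\Pb}]$, and the sublattice $V[C_P]$ of $\Lie(D_P)$ already maps onto this. Hence $q$ is smooth, its kernel $B$ is smooth, and
\[
\Lie(D_P)=V[C_P]+\Lie(B).
\]
It is therefore enough to prove that $\Lie(B)\subset V[C_P]$.

By Lemmas \ref{lemOnto} and \ref{lemKey}, each $b\in B(\Vb)$ equals $\Det(\exp a)$ for some $a\in(1-c)I$. Let $\log b$ denote the linear combination of conjugacy classes on which each $\chi\in\Irr(P)$ takes the value $\log b(\chi)$. By (\ref{eqLog}) it is $\phi(a)$. Thus
\begin{equation}\label{eqBound}
\log b\in\Vb[C_P]\quad\text{for all }b\in B(\Vb).
\end{equation}

Now let $\xi\in\Lie(B)$, viewed as a point of $B$ over $V[t]/(t^2)$. Since $B$ is smooth and affine, $\xi$ lifts to a point $b_t\in B(V[[t]])$. For each $\chi$ we have
\[
b_t(\chi)\in1+\chi(\xi)t+t^2V[[t]].
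\]
Hence $\log b_t$ is a power series $\sum_{n\ge1}\ell_nt^n$ with $\ell_n\in K[C_P]$ and $\ell_1=\xi$. It converges at each $t_0\in\mathfrak m$ to $\log b_{t_0}$. By (\ref{eqBound}), each of its coordinates with respect to the basis $C_P$ is bounded by $1$ on $\mathfrak m$.

If a series $\sum\lambda_nt^n$ over $K$ converges on $\mathfrak m$, and $\rho<1$ is the absolute value of a non-zero element of $\mathfrak m$, then its supremum on the disc $|t_0|\le\rho$ is $\max_n|\lambda_n|\rho^n$. Letting $\rho$ tend to $1$, we see that all the $\ell_n$ lie in $V[C_P]$. In particular $\xi\in V[C_P]$.
\smallskip

{\sl Step 2. Connectedness.} As $H_P$ is now known to be smooth, each element of $H_P(k)$ is the reduction of some $x\in H_P(\Vb)$. Write $x=w\exp(a)$ as in Lemma \ref{lemKey}. Then $\phi(a)=0$ by Lemma \ref{lemExp}.

The commutator map sends the connected variety $U_{P,k}\times U_{P,k}$ into the identity component of $H_{P,k}$. So $w$ reduces into this component. By Lemma \ref{lemExp}, $\exp(ta)\in H_P(\Vb)$ for all $t\in\Vb$, and the reduction of $\exp(ta)$ modulo $\mathfrak m$ is a polynomial in $t$. This gives a morphism from the affine line to $H_{P,k}$ which joins $1$ to the reduction of $\exp(a)$. Hence $x$ reduces into the identity component. \ $\square$

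\begin{cor}\label{corSec}
For a $p$-group $P$, the morphism of $k$-schemes $U_{P,k}\rightarrow D_{P,k}$ has a section.
\end{cor}

Proof. By Lemma \ref{lemComm} the elements of $H_P(k)$ have augmentation $1$, so they are unipotent. Now apply (U) to $H_{P,k}$. \ $\square$

\section{Character action and reduction to $p$-groups}

We keep the notation of Section 3, and return to an arbitrary finite group $G$.

\begin{prop}\label{propBr}
There are finitely many $p$-subgroups $P_j$ of $G$, integers $n_j$, and homomorphisms of $V$-group schemes
\[
r_j:D_G\rightarrow D_{P_j},\qquad\iota_j:U_{P_j}\rightarrow U_G
\]
with the following property. If $\bar\iota_j:D_{P_j}\rightarrow D_G$ is induced by $\iota_j$, then for every point $d$ of $D_G$
\begin{equation}\label{eqBr}
d=\prod_j\bar\iota_j(r_j(d))^{n_j}.
\end{equation}
\end{prop}

Proof. By Brauer's theorem (10.5 in [Se]) the trivial character of $G$ is an integral combination of characters $\Ind_E^G\theta$, with $E$ elementary and $\theta$ of degree one. Fix such a pair $(E,\theta)$. Since $E$ is nilpotent, $E=P\times Q$ with $P$ a $p$-group and $|Q|$ prime to $p$. Then
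\[
V[E]=\prod_{\psi\in\Irr(Q)}{\rm M}_{\psi(1)}(V[P]).
\]
Put $m=[G:E]$. For $\psi\in\Irr(Q)$ consider the algebra homomorphisms
\[
V[G]\rightarrow{\rm M}_m(V[E])\rightarrow{\rm M}_m(V[E])\rightarrow{\rm M}_{m\psi(1)}(V[P]).
\]
The first is left multiplication on the free right $V[E]$-module $V[G]$. The second is induced by $g\mapsto\theta(g)g$, and the third is the projection. By Lemmas \ref{lemK1} and \ref{lemUniv} the composite induces $r_\psi:D_G\rightarrow D_P$, and
\[
r_\psi(d)(\alpha)=d\big(\Ind_E^G(\theta\cdot(\alpha\otimes\psi))\big)\quad\text{for }\alpha\in\Irr(P).
\]
Let $\varepsilon_\psi\in V[Q]$ be a primitive idempotent belonging to $\psi$. Define $\iota_\psi:U_P\rightarrow U_G$ by $\iota_\psi(u)=1+\varepsilon_\psi(u-1)$. For $\chi\in\Irr(G)$ we have
\[
\Det(\iota_\psi(u))(\chi)=\prod_{\alpha\in\Irr(P)}\Det(u)(\alpha)^{\langle\chi|_E,\,\alpha\otimes\psi\rangle}.
\]
Combining the two formulas gives
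\[
\prod_\psi\bar\iota_\psi(r_\psi(d))(\chi)=d\big(\Ind_E^G(\theta\cdot\chi|_E)\big)=d(\chi\cdot\Ind_E^G\theta).
\]
Let $j$ run over the triples $(E,\theta,\psi)$, and let $n_j$ be the coefficient of $\Ind_E^G\theta$ in Brauer's formula. Then (\ref{eqBr}) holds on the generic fibre. It holds over $V$ because $D_G$ is flat and affine. \ $\square$

\begin{thm}\label{thmGood}
Every finite group $G$ is good.
\end{thm}

Proof. By (\ref{eqBr}), $\Lie(D_G)$ is the sum of the images of the $\Lie(D_{P_j})$. By Theorem \ref{thmP} each $\Lie(D_{P_j})$ is the image of $\Lie(U_{P_j})$. Since $\bar\iota_j\circ\Det=\Det\circ\iota_j$, it follows that $\Lie(U_G)$ maps onto $\Lie(D_G)$. So $\Det$ is smooth.

Let $s_j$ be the section of Corollary \ref{corSec} for $P_j$. By (\ref{eqBr}) the morphism
\[
d\mapsto\prod_j\iota_j\big(s_j(r_j(d))\big)^{n_j},
\]
with the product taken in any fixed order, is a section of $U_{G,k}\rightarrow D_{G,k}$. Hence $U_{G,k}\cong D_{G,k}\times H_{G,k}$ as a scheme. As $U_{G,k}$ is connected, so is $H_{G,k}$. \ $\square$
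\medskip

{\sl Proof of Theorem \ref{thmB} (a).} The ring $V$ is faithfully flat over $\Z_{(p)}$, and $p$ was arbitrary. So Theorem \ref{thmGood} shows that $\Det$ is smooth over $\Z$ and that the closed fibres of $H$ are geometrically connected. The geometric generic fibre of $H$ is a product of special linear groups. The assertion about $\Kr_1$ is Lemma \ref{lemK1}. \ $\square$

\section{Descent and fixed points for henselian rings}

\subsection{Algebras over a finite field}\label{ssFin}

Let $\kappa$ be a finite field, and let $\rr$ be the radical of $\kappa[G]$. By Wedderburn's theorems we can write
\begin{equation}\label{eqWed}
\kappa[G]=A\oplus\rr,\qquad A=\prod_\varphi{\rm M}_{n_\varphi}(\kappa_\varphi),
\end{equation}
where $A$ is a subalgebra and the $\kappa_\varphi$ are finite extensions of $\kappa$. Projection to $A$, followed by the determinants of the factors, is a homomorphism
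\[
\nu:U_\kappa\rightarrow\prod_\varphi{\rm Res}_{\kappa_\varphi/\kappa}\Gm .
\]
Its kernel is $(1+\rr)\rtimes\Sigma$, where $1+\rr$ is regarded as a unipotent algebraic group and $\Sigma=\prod_\varphi{\rm Res}_{\kappa_\varphi/\kappa}\SL_{n_\varphi}$.

The group $H_\kappa$ is smooth, and by Lemma \ref{lemComm} its geometric points are products of commutators. So $\nu$ is trivial on $H_\kappa$, and $\nu=\bar\nu\circ\Det$ for a homomorphism $\bar\nu$ on $D_\kappa$.

\begin{prop}\label{propFin}
Let $S$ be any $\kappa$-algebra. If $d\in D(S)$ and $\bar\nu(d)=1$, then $d\in\Det(1+\rr\otimes_\kappa S)$. Moreover $\Det(S[G]^\times)=D(S)$.
\end{prop}

Proof. The group $\Sigma$ is smooth and $\Sigma(\bar\kappa)$ is perfect, so $\Sigma\subset H_\kappa$. As $H_\kappa\subset\ker(\nu)$, we get $H_\kappa=N\rtimes\Sigma$ with $N=H_\kappa\cap(1+\rr)$. Since $H_\kappa$ is smooth and connected, so is the unipotent group $N$.

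Suppose that $\bar\nu(d)=1$. The fibre of $\Det$ over $d$ is an $H$-torsor over $S$, and it is contained in $(1+\rr)\rtimes\Sigma$. Its intersection with $1+\rr$ is therefore an $N$-torsor. By (U) this has an $S$-point, which proves the first assertion. The second follows, because diagonal matrices in $A\otimes_\kappa S$ show that $\nu$ is onto on $S$-points. \ $\square$

\subsection{The fixed point theorem}\mbox{}
\smallskip

{\sl Proof of Theorem \ref{thmB} (b).} Let $d\in D(S)$. By part (a), the fibre of $\Det$ over $d$ is a smooth affine $S$-scheme. It has a point over $S/pS$, by Proposition \ref{propFin} with $\kappa=\Fp$. By (L) it has a point over $S$. \ $\square$
\medskip

{\sl Proof of Theorem \ref{thmA}.} The first equality follows from Theorem \ref{thmB}, since
\[
D(S)=\Det(S[G]^\times)\subset\Det(\Kr_1(S[G]))\subset D(S).
\]
Put $R=S^\Delta$. A limit of henselian pairs is henselian, and a henselian pair remains so when its ideal is replaced by a smaller one (see the section with Tag 09XD in [St]). Thus $(R,R\cap pS)$ is henselian, and so $R$ is $p$-henselian.

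As $D$ is affine, a point of $D(S)$ is a ring homomorphism $\O(D)\rightarrow S$. It is fixed by $\Delta$ exactly when its image lies in $R$. Applying Theorem \ref{thmB} (b) to both rings, we get
\[
\Det(S[G]^\times)^\Delta=D(S)^\Delta=D(R)=\Det(R[G]^\times).\qquad\square
\]

{\sl Proof of Corollary \ref{corIV}.} The ring $\O_L$ is $p$-henselian, and $\O_L^\Delta=\O_K$; for the completion this is the Ax--Sen--Tate theorem. So Theorem \ref{thmA} gives the result for finite $G$.

For profinite $G$, let $d=(d_N)$ be a fixed determinant, where $N$ runs over the open normal subgroups. The sets $\{u\in\O_K[G/N]^\times:\Det(u)=d_N\}$ are non-empty and compact, and they form an inverse system. Any point of their limit is a unit of $\O_K[[G]]$ with determinant $d$. \ $\square$

\begin{Remark}\label{remQ8}{\rm
In Theorem \ref{thmA} it is not enough that $p$ lie in the Jacobson radical. Let $G$ be the quaternion group of order $8$, let $S=\Z_{(p)}[i]$, and let $\Delta$ be generated by complex conjugation. There are an embedding $S[G]\subset\MM=S^4\times{\rm M}_2(S)$ and a positive integer $n$ with $n\MM\subset S[G]$. The element $(1,1,1,1,{\rm diag}(1-pn,1))$ lies in $1+pS[G]$, so it is a unit. Its determinant $(1,1,1,1,1-pn)$ is fixed by $\Delta$. It is not a determinant over $\Z_{(p)}$, because the reduced norm of a non-zero Hamilton quaternion is positive.}
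\end{Remark}

\section{Determinants over arbitrary rings}

We now prove Theorem \ref{thmC}. The implication (b)$\Rightarrow$(c) follows from $D(S)^\Delta=D(S^\Delta)$.

\subsection{Necessity of the condition on Schur indices}

Suppose that $F[G]$ has a factor ${\rm M}_m(B)$, where $B$ is a division algebra of index $s>1$ with centre $F_1$. Let $F'/F$ be a finite Galois extension which splits $G$. Take $S=F'(t)$ and $\Delta=\Gal(F'/F)$. Then
\[
\Det(\Kr_1(S[G]))^\Delta=T(S)^\Delta=T(F(t)),
\]
and this group has $F_1(t)^\times$ as a direct factor.

Each non-zero element of $B\otimes_FF(t)$ is a power of $t$ times a unit of $B\otimes_FF[t]_{(t)}$. So $B\otimes_FF(t)$ is a division algebra, and the reduced norms of invertible matrices over it have $t$-adic valuation divisible by $s$. Hence $t\in F_1(t)^\times$ is not a reduced norm. This proves (c)$\Rightarrow$(a).

\subsection{Reduction to a patching problem}

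From now on we assume (a). The ring $\O(D)\otimes\O_F$ carries the universal point of $D$ over $\O_F$-algebras. To prove (b) we may therefore suppose that $S$ is flat over $\O_F$. Fix $d\in D(S)$. For an $\O_F$-algebra $C$ we write $S_C=S\otimes_{\O_F}C$, and we keep the letter $d$ for the image of $d$ in $D(S_C)$.

Let $F_i$ be the centres of the simple factors of $F[G]$, with rings of integers $\O_i$. Choose an $\O_i[G]$-lattice $L_i$ in the simple module of the $i$-th factor. By (a) it affords an absolutely irreducible character $\chi_i$ with values in $F_i$. The ring $\MM=\prod_i{\rm End}_{\O_i}(L_i)$ contains $\O_F[G]$ with finite index. Fix an integer $n\ge2$ with $n\MM\subset\O_F[G]$.

If $M$ is a $C[G]$-module which is finite and projective over $C$, then the action of matrices on powers of $S\otimes_{\O_F}M$ gives a homomorphism
\[
M_*:\Kr_1(S_C[G])\rightarrow\Kr_1(S_C).
\]
It is additive on short exact sequences of such modules. We use the same notation for its composites with extension of scalars.

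\begin{lemma}\label{lemPatch}
Suppose that we have elements $z_i\in\Kr_1(S_{\O_i})$, and elements $x_\p\in\Kr_1((S/\p S)[G])$ for the primes $\p\mid n$ of $\O_F$, such that:

(i) $\det(z_i)=d(\chi_i)$;

(ii) $\Det(x_\p)=d$ in $D(S/\p S)$;

(iii) for each prime $\PP\mid\p$ of $\O_i$, the reduction of $z_i$ modulo $\PP$ is $(L_i/\PP L_i)_*(x_\p)$.

\noindent Then $d\in\Det(\Kr_1(S[G]))$.
\end{lemma}

Proof. The surjection $S/nS\rightarrow\prod_\p S/\p S$ has nilpotent kernel. So the family $(x_\p)$ lifts to some $\bar x\in\Kr_1((S/nS)[G])$. Since $\Det:U\rightarrow D$ is smooth, we can multiply $\bar x$ by a unit congruent to $1$ modulo this kernel so as to get $\Det(\bar x)=d$ in $D(S/nS)$.

Compare $(L_i/nL_i)_*(\bar x)$ with the image of $z_i$ in $\Kr_1(S_{\O_i}/n)$. They have the same determinant by (i), and they agree modulo a nilpotent ideal by (iii). Over a commutative ring, a class in $\Kr_1$ which is trivial modulo a nilpotent ideal is represented by a unit, and so is determined by its determinant. Hence the two elements are equal.

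Put $\MM_S=\MM\otimes_{\O_F}S$. By flatness $n\MM_S$ is a common ideal of $S[G]\subset\MM_S$. Milnor's Mayer--Vietoris sequence (Theorem 3.3 in [M])
\[
\Kr_1(S[G])\rightarrow\Kr_1(\MM_S)\oplus\Kr_1(S[G]/n\MM_S)\rightarrow\Kr_1(\MM_S/n\MM_S)
\]
is exact. Morita equivalence identifies $\Kr_1(\MM_S)$ with $\prod_i\Kr_1(S_{\O_i})$, and similarly modulo $n$. We have just shown that $(z_i)$ and $\bar x$ have the same image in the last group. So there is an $x\in\Kr_1(S[G])$ with $(L_i)_*(x)=z_i$ for all $i$. Then $\Det(x)(\chi_i)=d(\chi_i)$ for all $i$. As $S$ is torsion free, $\Det(x)=d$. \ $\square$
\medskip

The natural first choice for $z_i$ is the class of the unit $d(\chi_i)$. However, (iii) involves transfers between residue fields, and the transfer in $\Kr_1$ of a unit can differ from its norm by an element of $\SK_1$. We avoid this difficulty by evaluating suitable virtual representations of $D$ at $d$.

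\subsection{Representations of $D$}

For an abelian group $X$ let $\Z[X]$ be the free abelian group on symbols $[\alpha]$ with $\alpha\in X$. Let $\ev:\Z[X]\rightarrow X$ send $[\alpha]$ to $\alpha$.

Let $E$ be a perfect field over $\O_F$, and let $X$ be the character group of $D_{\overline E}$. A virtual algebraic representation $\rho$ of $D_E$ gives a class $[\rho(d)]\in\Kr_1(S_E)$, which is additive on short exact sequences. Since $D$ is commutative, the composition factors of $\rho$ over $\overline E$ are characters. Their formal sum in $\Z[X]$ is called the {\it weight} of $\rho$, and applying $\ev$ to the weight gives the character $\det\rho$. Non-isomorphic simple representations over $E$ have no common factor over $\overline E$. Therefore
\begin{equation}\label{eqWt}
[\rho(d)]\text{ depends only on the weight of }\rho.
\end{equation}

Every Galois invariant element of $\Z[X]$ is a weight. Indeed, if $\alpha\in X$ has field of definition $E'$ over $E$, then multiplication by $\alpha$ on the $E$-vector space $E'$ is a representation whose weight is the orbit sum of $[\alpha]$.

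When $E$ is a number field we have $X=R_G$, and this construction can be made over $\O_E$, with $\O_{E'}$ in place of $E'$. To see this, choose a number field $E''\supset E'$ which splits $G$. The functions $\alpha^{\pm1}$ lie in $\O(D)\otimes E'$, and by Lemma \ref{lemUniv} they lie in $\O(D)\otimes\O_{E''}$. By flatness they lie in $\O(D)\otimes\O_{E'}$.

For a prime $p$, let $J_p\subset R_G$ consist of the virtual characters which vanish on all $p$-regular elements.

\begin{lemma}\label{lemTheta}
There is an additive Galois equivariant map $\Theta:R_G\rightarrow\Z[R_G]$ such that $\ev\circ\Theta$ is the identity and, for each $p\mid n$, the image of $\Theta(J_p)$ in $\Z[R_G/J_p]$ is zero.
\end{lemma}

Proof. We use the operators of Brauer lifting. Put $(e_p\alpha)(g)=\alpha(g_{p'})$, where $g_{p'}$ is the $p$-regular part of $g$. Each $e_p$ is an Adams operation, so it preserves $R_G$. The $e_p$ are commuting idempotents, they commute with the Galois action, and $\ker(e_p)=J_p$. For each subset $a$ of the set of primes dividing $n$ put
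\[
e_a=\prod_{p\in a}e_p\prod_{p\mid n,\ p\notin a}(1-e_p).
\]
These are orthogonal idempotents with sum $1$. Define
\[
\Theta(\alpha)=\sum_a\ \sum_{\chi\in\Irr(G)}\langle e_a\alpha,\chi\rangle\,\big([e_a\chi]-[0]\big).
\]
This map is additive and equivariant, and $\ev(\Theta(\alpha))=\sum_ae_a^2\alpha=\alpha$.

Suppose that $\alpha\in J_p$. If $p\in a$, then $e_a\alpha=0$. If $p\notin a$, then $e_a\chi\in J_p$, so that $[e_a\chi]-[0]$ vanishes in $\Z[R_G/J_p]$. \ $\square$

\subsection{End of the proof of Theorem \ref{thmC}}

It remains to construct the elements in Lemma \ref{lemPatch}.
\smallskip

{\sl Step 1. The elements $z_i$.} Embed $F_i$ in $\overline\Q$ over $F$. The element $\Theta(\chi_i)$ is invariant under $\Gal(\overline\Q/F_i)$. So it is the weight of a virtual representation $\rho_i$ of $D_{\O_i}$ on finite projective $\O_i$-modules. By the equivariance of $\Theta$, this description of the weight holds for every embedding of $F_i$ over $F$. Put $z_i=[\rho_i(d)]$. Since $\ev(\Theta(\chi_i))=\chi_i$, condition (i) holds.
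\smallskip

{\sl Step 2. The elements $x_\p$.} Fix $\p\mid n$, with residue field $\kappa$ of characteristic $p$. Choose a place of $\overline\Q$ above $\p$, with residue field $\bar\kappa$. Let $X$ be the character group of $D_{\bar\kappa}$. Each element of $R_G$ extends to a character of $D$ over the valuation ring of the place, so reduction gives a homomorphism $r:R_G\rightarrow X$.

Let $\overline R_G$ be the Grothendieck group of finite dimensional $\bar\kappa[G]$-modules. The determinants of the simple modules are the components of $\bar\nu$ over $\bar\kappa$, so they define a homomorphism $\det:\overline R_G\rightarrow X$. We have $r=\det\circ\,\dec$, where $\dec:R_G\rightarrow\overline R_G$ is the decomposition map. This map is onto and has kernel $J_p$ (16.1 and 18.2 in [Se]). By Lemma \ref{lemTheta} there is a unique additive map $\Theta_\p:\overline R_G\rightarrow\Z[X]$ with
\begin{equation}\label{eqTp}
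\Theta_\p\circ\dec=r_*\circ\Theta,
\end{equation}
where $r_*[\alpha]=[r(\alpha)]$. It satisfies $\ev\circ\Theta_\p=\det$. It is equivariant for $\Gal(\bar\kappa/\kappa)$, because the decomposition group of the place maps onto this group.

Use the notation of (\ref{eqWed}). Embed each $\kappa_\varphi$ in $\bar\kappa$, and write $\varphi\in\overline R_G$ for the class of the resulting simple module $\bar\kappa^{n_\varphi}$. Then $\Theta_\p(\varphi)$ is invariant under $\Gal(\bar\kappa/\kappa_\varphi)$, so it is the weight of a virtual representation $\sigma_\varphi$ of $D_{\kappa_\varphi}$. Put
\[
y=([\sigma_\varphi(d)])_\varphi\in\prod_\varphi\Kr_1(S_{\kappa_\varphi})=\Kr_1(A\otimes_\kappa S_\kappa),
\]
and denote its image in $\Kr_1(S_\kappa[G])$ by $y$ as well. As $\ev(\Theta_\p(\varphi))=\det(\varphi)$, we have $\bar\nu(\Det(y))=\bar\nu(d)$. By Proposition \ref{propFin} there is a $v\in1+\rr\otimes_\kappa S_\kappa$ with $\Det(vy)=d$. Put $x_\p=vy$. Then (ii) holds.
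\smallskip

{\sl Step 3. Compatibility.} Let $\kappa'\subset\bar\kappa$ be a finite extension of $\kappa$, and let $M$ be a finite dimensional $\kappa'[G]$-module. We claim that
\begin{equation}\label{eqClaim}
M_*(x_\p)=[\sigma(d)],\quad\text{where $\sigma$ has weight }\Theta_\p([M\otimes_{\kappa'}\bar\kappa]).
\end{equation}

By additivity and (\ref{eqWt}) we may assume that $M$ is simple. Then $\rr$ annihilates $M$, so $M_*(v)$ is trivial. Moreover $M=(\kappa'')^{n_\varphi}$ for some $\varphi$ and some field factor $\kappa''$ of $\kappa_\varphi\otimes_\kappa\kappa'$. Thus $M_*(y)$ is obtained from $[\sigma_\varphi(d)]$ by extending scalars to $S_{\kappa''}$ and then restricting scalars to $S_{\kappa'}$. It therefore equals $[\sigma(d)]$, where $\sigma$ is obtained from $\sigma_\varphi$ by the same two operations.

Let $\tau$ run over the $\kappa'$-embeddings $\kappa''\rightarrow\bar\kappa$, and let $\varphi^\tau$ be the conjugate of $\varphi$ given by the restriction of $\tau$ to $\kappa_\varphi$. By equivariance the weight of $\sigma$ is $\sum_\tau\Theta_\p(\varphi^\tau)$. Since $[M\otimes_{\kappa'}\bar\kappa]=\sum_\tau\varphi^\tau$, this proves (\ref{eqClaim}).

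Finally let $\PP\mid\p$ be a prime of $\O_i$. Embed $F_i$ in $\overline\Q$ over $F$ so that the chosen place induces $\PP$. Over the valuation ring of the place, a representation of $D$ on a finite free module has a stable flag with free quotients of rank one. Hence the reduction of $\rho_i$ modulo $\PP$ has weight $r_*\Theta(\chi_i)$. By (\ref{eqTp}) this is $\Theta_\p(\dec\,\chi_i)$, and $\dec\,\chi_i$ is the class of $(L_i/\PP L_i)\otimes\bar\kappa$. So (\ref{eqClaim}) and (\ref{eqWt}) give condition (iii).

Lemma \ref{lemPatch} now shows that $d\in\Det(\Kr_1(S[G]))$. This proves (a)$\Rightarrow$(b). \ $\square$

\end{document}
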